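\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\CL}{\textsf{CL}}
\newcommand{\SL}{\textsf{SL}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\EEXP}{\ensuremath{2\mathsf{EXP}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\adh}{\mathrm{adh}}
\newcommand{\nw}{\mathrm{new}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\items}{\mathrm{items}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\defs}{\mathrm{def}^*}
\newcommand{\link}[2]{\langle #1.\mathit{out},#2.\mathit{in}\rangle}

\begin{document}

\title{The Exact Complexity of Decision Problems in a Logic for
Reconfigurable Distributed Systems}
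\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The configuration logic of Bozga, Bueri and Iosif specifies networks of
unbounded size by inductive definitions. Its entailment problem is known
to be in $4\EXP$ for progressing, connected and equationally restricted
definitions, provided that the models have bounded degree. We show that
the problem is \EEXP-complete, and \EXP-complete if the arity of the
predicates is bounded. These bounds need no assumption on the degree, on
the disequalities or on the left-hand side. The \EEXP\ bound extends to a
larger class of right-hand sides, which includes stars. We also prove that
satisfiability, tightness and degree boundedness are \EEXP-complete.
\end{abstract}

\section{Introduction}

In a reconfigurable distributed system, a program adds and removes
components and communication channels while the system runs. Such programs
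can be proved correct in a Hoare calculus \cite{ABIK} whose assertions are
written in \emph{Configuration Logic} (\CL). This is a resource logic in
the tradition of Separation Logic (\SL) \cite{Reynolds}, with inductive
predicates that describe architectures of unbounded size. Automating the
calculus requires decision procedures for satisfiability and, above all,
for entailment.

Bozga, Bueri and Iosif \cite{BBI} studied these problems in terms of the
maximal arity $k$ of a predicate and the maximal length $\ell$ of an
interaction. Their main theorem concerns definitions that are
\emph{progressing}, \emph{connected} and \emph{e-restricted}, and
left-hand sides whose models have \emph{bounded degree}. It places
entailment in \EEXP\ if $k$ and $\ell$ are bounded, in $3\EXP$ if only
$\ell$ is bounded, and in $4\EXP$ in general. They leave two tasks open:
to find the exact complexities, and to remove the bound on the degree.

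We carry out both (Table~\ref{tab}). If the right-hand side is progressing
and connected, entailment is \EXP-complete for bounded arity and
\EEXP-complete otherwise (Theorem~\ref{thm:main}). The left-hand side is
arbitrary, and neither e-restriction nor a degree bound is needed. The
\EEXP\ bound also holds for the more liberal \emph{anchored} right-hand
sides, under a condition on dangling interactions or disequalities
(Theorem~\ref{thm:anchored}). Finally, we give matching lower bounds for
the other problems of \cite{BBI} (Theorems~\ref{thm:sat}
and~\ref{thm:tight}).

\begin{table}[t]
\caption{An arrow leads from the upper bound of \cite{BBI} to the result
of this paper, and ``-c'' means complete. The earlier entailment bounds
assume bounded degree, and the first of them also $\ell<\infty$. Hardness
holds for $k\ge4$, $\ell\ge2$ and three ports.}\label{tab}
\centering\small
\begin{tabular}{l|c|c|c}
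 & $k<\infty$ & $k=\infty$, $\ell<\infty$ & $k=\ell=\infty$\\\hline
Satisfiability & $\mathsf{NP}$-c & \EXP-c & $\EEXP\to\EEXP$-c\\
Tightness & $\mathsf{coNP}$-c & \EXP-c & $\EEXP\to\EEXP$-c\\
Boundedness & $\mathsf{coNP}\to\mathsf{coNP}$-c & $\EXP\to\EXP$-c & $\EEXP\to\EEXP$-c\\
Entailment & $\EEXP\to\EXP$-c & $3\EXP\to\EEXP$-c & $4\EXP\to\EEXP$-c\\
Anchored entailment & \EEXP-c & \EEXP-c & \EEXP-c
\end{tabular}
\end{table}

The algorithm of \cite{BBI} translates networks into heaps, with fields
for every interaction of a component, so its cost grows with the degree.
Instead, we lay a derivation of the right-hand side along the derivation
tree of the left-hand side. Whatever the degree, only polynomially many
atoms need to cross each edge of that tree. For bounded arity, a finer
construction brings this number down to a constant.

\subsection{Motivating Example}

Consider a pipeline that starts at $x$ and whose stages all report to a
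monitor $m$:
\begin{align*}
\pr{Fan}(x,m)&\leftarrow\exists y\,.\,[x]*\link{x}{y}*\link{x}{m}*\pr{Fan}(y,m)\\
\pr{Fan}(x,m)&\leftarrow[x]*\link{x}{m}*\pr{End}(m)
\qquad\qquad \pr{End}(x)\leftarrow[x]
\end{align*}
Here $[x]$ denotes a component and $\link{x}{y}$ an interaction. A
reconfiguration may assemble a new segment by joining shorter ones:
\begin{align*}
\pr{Seg}(x,y,m)&\leftarrow[x]*\link{x}{y}*\link{x}{m}\\
\pr{Seg}(x,y,m)&\leftarrow\exists z\,.\,\pr{Seg}(x,z,m)*\pr{Seg}(z,y,m)
\end{align*}
To show that attaching the segment preserves the architecture, one must
prove
$\exists y\,.\,\pr{Seg}(x,y,m)*\pr{Fan}(y,m)\models\pr{Fan}(x,m)$.
This entailment is outside the fragment of \cite{BBI}, because the monitor
has unbounded degree and the rules of $\pr{Seg}$ are not progressing. It
is covered by Theorem~\ref{thm:main}.

\subsection{Related Work}

Progress and connectivity were introduced for \SL\ in \cite{IRS}. For that
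fragment, Matheja, Pagel and Zuleger \cite{MPZ} obtain a \EEXP\ algorithm
by abstracting a heap into a set of partial unfoldings of the right-hand
side. Echenim, Iosif and Peltier reduce entailment to models without
accidental equalities \cite{EIPcsl}, and require only progress of the
left-hand side \cite{EIPcade}. Our summaries and generic derivations adapt
these ideas to structures of unbounded out-degree. Our lower bounds for
entailment follow the plan of \cite{EIPhard}: the left-hand side generates
candidate computations and the right-hand side finds an error. We detect
repeated interactions with the base tuples of \cite{BBI}, which go back to
\cite{BFPG}.

Decidability beyond bounded degree is known for several classes that
translate into (counting) monadic second-order logic: regular graph
grammars \cite{Courcelle}, tree-verifiable grammars \cite{CIZ}, and a
fragment of a separation logic of relations \cite{BBIZ}. Such translations
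do not by themselves give elementary bounds. Our anchored rules borrow
their connectivity conditions and their form of iteration from
\cite{Courcelle,CIZ}. Inclusion in a regular grammar is in \EEXP\ for
tree-width two \cite{BIZ25} and \EXP-complete for series-parallel graphs
\cite{BIZ26}. Here the tree-width depends on the input.

We also use two standard techniques: splitting a graph into bridges, as in
Lautemann's parsing algorithms \cite{Lautemann}, and computing with orbits
of objects under renaming \cite{BKL}.

\section{Definitions}

\subsection{Configuration Logic}

We recall the logic from \cite{BBI}. Fix a countably infinite set
$\mathbb{C}$ of \emph{components} and finite nonempty sets of \emph{ports}
and \emph{states}. An \emph{interaction} of length $j\ge1$ is a tuple
$\langle c_1.p_1,\ldots,c_j.p_j\rangle$ of pairwise distinct components,
each with a port. An \emph{item} is an interaction or a symbol $[c]$,
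which says that $c$ is present. A \emph{configuration} is a finite set of
items, together with a map $\varrho$ from $\mathbb{C}$ to the states that
takes each value infinitely often. It is \emph{tight} if all components of
its interactions are present. Its \emph{degree} is the largest number of
interactions that contain the same component.

Formul{\ae} are given by the grammar
\[\phi::=\pr{emp}\mid[x]\mid\langle x_1.p_1,\ldots,x_j.p_j\rangle\mid x@q
\mid x=y\mid x\ne y\mid\A(\bar x)\mid\phi*\phi\mid\exists x\,.\,\phi\]
Given values for the variables, a \emph{component atom} $[x]$ or an
\emph{interaction atom} holds if the configuration consists of just that
item. The formula $\pr{emp}$ holds if there are no items. The \emph{pure}
atoms $x@q$, $x=y$ and $x\ne y$ hold if there are no items and,
respectively, $x$ is in state $q$, the values are equal, or the values
differ. The connective $*$ splits the set of items in two and keeps
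$\varrho$. Quantifiers range over $\mathbb{C}$.

Predicates are interpreted as the least solution of a \emph{set of
inductive definitions} (SID) $\Delta$. This is a finite set of rules
$\A(x_1,\ldots,x_{\#\A})\leftarrow\phi$, whose distinct \emph{parameters}
$x_i$ include the free variables of $\phi$. We assume that $\phi$ is an
existentially quantified $*$-conjunction of atoms. The set $\defs(\A)$
consists of the rules for $\A$ and for the predicates on which $\A$
depends.

Any two maps $\varrho$ differ by a permutation of $\mathbb{C}$, and
satisfaction is invariant under permutations. We therefore fix $\varrho$
and view configurations as sets of items. A \emph{renaming} is a
permutation of $\mathbb{C}$ that preserves $\varrho$. Every
state-preserving injection defined on a finite set extends to a renaming.
We write $\val(o)$ for the set of components that occur in an object $o$.

\subsection{Derivations}

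A \emph{ground atom} is a predicate applied to components. A \emph{label}
consists of a ground atom called its \emph{head}, a list of ground atoms
called its \emph{calls}, a finite multiset of items, and a finite
\emph{bag} that contains all components occurring in these. A
\emph{decomposition} is a finite tree of labels in which the calls of each
node are the heads of its children. Its \emph{yield} is the multiset of
all its items. It is \emph{proper} if no item occurs twice in the yield.

Take a valuation of the variables of a rule that satisfies its pure atoms
and turns its interaction atoms into interactions. It defines a label,
called an \emph{instance} of the rule, whose bag is the set of values of
the variables. A \emph{derivation} of a ground atom is a decomposition
made of instances, with that atom as the head of the root. By induction on
the semantics, the models of $\A(\bar c)$ are exactly the yields of the
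proper derivations of $\A(\bar c)$.

\subsection{Decision Problems}

Given $\Delta$ and predicates $\A$ and $\B$, we consider the following
problems. The first three refer to the models of
$\exists\bar x\,.\,\A(\bar x)$.
\begin{itemize}
\item $\pr{Sat}$: is there a model?
\item $\pr{Tight}$: are all models tight? If so, we call $\A$ \emph{tight}.
\item $\pr{Bnd}$: is the degree of the models bounded?
\item $\pr{Entl}$: does $\A(x_1,\ldots,x_{\#\A})$ entail
$\exists x_{\#\A+1}\ldots\exists x_{\#\B}\,.\,\B(x_1,\ldots,x_{\#\B})$?
\end{itemize}
A superscript $(k,\ell)$ restricts a problem to arities at most $k$ and to
interaction atoms of length at most $\ell$.

\section{Satisfiability}

Our \EEXP\ lower bounds all start from the following \emph{tree problem}.
The input is a unary number $m$, nondeterministic word automata
$\pr{Init}$ and $\pr{Fin}$ over $\{0,1\}$, and an automaton $\pr{Move}$
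over $\{0,1\}^3$. A \emph{solution} is a finite tree in which every node
has zero or two children and carries a word of $\{0,1\}^{2^m}$, such that:
\begin{itemize}
\item $\pr{Init}$ accepts the word of the root and $\pr{Fin}$ accepts the
word of each leaf;
\item $\pr{Move}$ accepts the words of each inner node and of its two
children, read in parallel.
\end{itemize}

\begin{lemma}\label{lem:tree}
The existence of a solution is \EEXP-hard.
\end{lemma}
\begin{proof}
Every language in \EEXP\ is accepted by an alternating Turing machine in
exponential space \cite{CKS}. We may assume that non-halting
configurations have two successors. Encode configurations in binary,
padded to length $2^m$. Automata of polynomial size recognize the initial
configuration, the accepting configurations, and the triples $(w,w',w'')$
in which either $w$ is universal with successors $w'$ and $w''$, or $w$ is
existential and $w'=w''$ is a successor. A solution exists iff the machine
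accepts. \qed
\end{proof}

To pass an exponentially long word from one rule to another, we use the
fact that an interaction cannot occur twice. For each position, the writer
takes one of two interactions, so the reader has to take the other.

\begin{theorem}\label{thm:sat}
$\pr{Sat}$ is \EEXP-complete. Hardness holds with one port and without
component atoms or pure atoms.
\end{theorem}
\begin{proof}
Membership is proved in \cite{BBI}. For hardness, let
$\bar w=(u_1,v_1,\ldots,u_m,v_m)$ and let $\bar w^{(i)}$ be $\bar w$ with
$u_i$ and $v_i$ exchanged. Let $e_0(s,\bar w)$ and $e_1(s,\bar w)$ be the
interaction atoms on the tuples $(s,\bar w)$ and $(\bar w,s)$, with the
same port everywhere. For each of the three automata $\pr{N}$, all its
states $q,q',q''$ and $1\le i\le m$, take the rule
\[\pr{N}^i_{q,q''}(\bar s,\bar w)\leftarrow
\pr{N}^{i-1}_{q,q'}(\bar s,\bar w)*\pr{N}^{i-1}_{q',q''}(\bar s,\bar w^{(i)})\]
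For each transition from $q$ to $q'$, on $a$ or on $(a,a',a'')$, take the
appropriate rule among
\begin{align*}
\pr{Init}^0_{q,q'}(s,\bar w)&\leftarrow e_{1-a}(s,\bar w)\qquad\qquad
\pr{Fin}^0_{q,q'}(s,\bar w)\leftarrow e_{a}(s,\bar w)\\
\pr{Move}^0_{q,q'}(s,s',s'',\bar w)&\leftarrow
e_a(s,\bar w)*e_{1-a'}(s',\bar w)*e_{1-a''}(s'',\bar w)
\end{align*}
Add $\pr{N}(\bar s,\bar w)\leftarrow\pr{N}^m_{q,q'}(\bar s,\bar w)$ for $q$
initial and $q'$ final, and the rules
\begin{align*}
\A&\leftarrow\exists s\,\exists\bar w\,.\,\pr{Init}(s,\bar w)*\pr{C}(s,\bar w)
\qquad\qquad\pr{C}(s,\bar w)\leftarrow\pr{Fin}(s,\bar w)\\
\pr{C}(s,\bar w)&\leftarrow\exists s'\exists s''\,.\,
\pr{Move}(s,s',s'',\bar w)*\pr{C}(s',\bar w)*\pr{C}(s'',\bar w)
\end{align*}
The SID has polynomial size. A derivation of $\pr{N}(\bar s,\bar w)$ spells
an accepting run on a word of length $2^m$. Its leaf number $j$ uses the
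tuple $\bar w_j$ in which the pairs given by the binary digits of $j$ are
exchanged.

In a derivation of $\A$, each node $\pr{C}(s,\bar w)$ has a word
\emph{written} for it, by $\pr{Init}$ or by the $\pr{Move}$ of its parent,
and a word \emph{read} by its own $\pr{Move}$ or $\pr{Fin}$. Writing $a$ at
position $j$ produces $e_{1-a}(s,\bar w_j)$, and reading $b$ produces
$e_b(s,\bar w_j)$. In a proper derivation the two words therefore agree,
and we obtain a solution. Conversely, given a solution, choose pairwise
distinct values for all quantified variables. Different triples $(b,s,j)$
then give different interactions $e_b(s,\bar w_j)$, so the derivation is
proper. \qed
\end{proof}

\section{Tightness and Degree Boundedness}

\begin{theorem}\label{thm:tight}
$\pr{Tight}$ and $\pr{Bnd}$ are \EEXP-complete. Moreover,
$\pr{Bnd}^{(k,\infty)}$ is $\mathsf{coNP}$-complete for $k\ge4$, and
$\pr{Bnd}^{(\infty,\ell)}$ is \EXP-complete for $\ell\ge2$.
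\end{theorem}
\begin{proof}
The upper bounds are proved in \cite{BBI}, as are the
$\mathsf{NP}$-hardness of $\pr{Sat}^{(4,\infty)}$ and the \EXP-hardness of
$\pr{Sat}^{(\infty,\ell)}$. Given $\A$, define
\begin{align*}
\A'&\leftarrow\exists\bar x\,\exists y\,.\,\A(\bar x)*\pr{S}(y)\\
\pr{S}(y)&\leftarrow\pr{emp}\qquad\qquad
\pr{S}(y)\leftarrow\exists z\,.\,\langle y.p,z.p\rangle*\pr{S}(y)
\end{align*}
If $\A$ is unsatisfiable, then $\A'$ is tight and has bounded degree.
Otherwise it has neither property, since a model of $\A$ can be extended
by an arbitrarily large star on absent components. The lower bounds follow
from those for $\pr{Sat}$, including Theorem~\ref{thm:sat}. \qed
\end{proof}

\section{Entailment}

We first recall the conditions of \cite{BBI}. Unlike that paper, we impose
them on the right-hand side only, and we allow state atoms in progressing
rules.

\begin{definition}
A rule is \emph{progressing} if its only component atom is $[x_1]$, all
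its interaction atoms contain $x_1$, and the arguments of its predicate
atoms are exactly its variables other than $x_1$. It is \emph{connected}
if the first argument of each predicate atom occurs in an interaction
atom. A predicate $\B$ has these properties if all rules of $\defs(\B)$ do.

We call $\B$ \emph{e-restricted} if some parameters of each predicate can
be marked so that, in each rule of $\defs(\B)$, the marked positions of the
predicate atoms hold marked parameters of the head, and every disequality
involves a marked parameter of the head.
\end{definition}

Our larger class allows a rule to introduce any number of components, and
it allows iteration around a component. Suppose that some predicates other
than $\B$ are designated as \emph{hubs}. A \emph{loop} is a rule
\[\pr{H}(\bar x)\leftarrow\pr{H}(\bar x)*\pr{C}(\bar x)*\cdots*\pr{C}(\bar x)\]
with at least one copy of $\pr{C}(\bar x)$, where $\pr{H}$ is a hub and
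$\pr{C}$ is not. A rule \emph{owns} $x$ if it contains $[x]$, or if it
defines a hub and $x$ is $x_1$. It \emph{touches} $x$ if it owns $x$ or has
an interaction atom containing $x$. A predicate owns (touches) position $i$
if all its rules own (touch) $x_i$.

\begin{definition}\label{def:anchored}
The predicate $\B$ is \emph{anchored} if hubs can be chosen so that each
rule of $\defs(\B)$ satisfies the following conditions.
\begin{enumerate}
\item The incidence graph between its owned variables and its interaction
atoms is nonempty and connected.
\item For each predicate atom $\pr{C}(\bar z)$ there is an $i$ such that
either the rule owns $z_i$ and $\pr{C}$ touches $i$, or the rule touches
$z_i$ and $\pr{C}$ owns $i$.
\item For each hub atom $\pr{H}(\bar z)$, other than the recursive atom of
a loop, the rule contains $[z_1]$.
\end{enumerate}
If $\B$ occurs in no body of $\defs(\B)$, its own rules are exempt from
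conditions 1 and 2.
\end{definition}

Progressing and connected predicates are anchored, with no hubs. So is the
token ring of \cite{BBI}. The star of that paper is anchored with the hub
$\pr{Worker}$, once its iterated part is given a name:
\begin{align*}
\pr{Star}(x)&\leftarrow[x]*\pr{Worker}(x) &
\pr{Worker}(x)&\leftarrow\pr{Worker}(x)*\pr{Ray}(x)\\
\pr{Ray}(x)&\leftarrow\exists y\,.\,\link{x}{y}*[y] &
\pr{Worker}(x)&\leftarrow\pr{emp}
\end{align*}

For the upper bounds we normalize the left-hand side. We copy $\defs(\A)$,
give each copied predicate $\#\A$ extra parameters that are passed on
unchanged, and replace $\A$ by a fresh predicate with the rule
$\A(\bar x)\leftarrow\widehat\A(\bar x,\bar x)$, where $\widehat\A$ is the
copy of the original. This at most doubles the arities. In a derivation of
$\A(\bar c)$, every bag now contains $\bar c$. Let $n$ be the size of the
resulting SID. It bounds the number of rules and the numbers of variables
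and atoms in each rule.

A \emph{goal} for $\A(\bar c)$ is a ground atom $\B(\bar d)$ with $d_i=c_i$
for all $i\le\min(\#\A,\#\B)$. A proper derivation of $\A(\bar c)$ is
\emph{good} if some goal has a derivation with the same yield. The
entailment holds iff all proper derivations of $\A$-atoms are good.

\subsection{Generic Derivations}

For a node $u$ of a decomposition, let $\adh(u)$ be the set of components
of its head and let $\nw(u)=\bag(u)\setminus\adh(u)$. Let $\inn(u)$ be the
union of the sets $\nw(v)$ over the subtree at $u$. A decomposition is
\emph{generic} if the sets $\nw(u)$ are pairwise disjoint, and disjoint
from the set $\adh$ of the root.

In a generic decomposition, the nodes whose bag contains $c$ form a
connected set $T_c$. We write $\tp(c)$ for its highest node. If $u$ is not
the root, then $c\in\adh(u)$ iff $u\in T_c\setminus\{\tp(c)\}$. The
components of $\inn(u)$ occur only in the subtree at $u$.

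\begin{lemma}\label{lem:generic}
Assume that (i) $\A$ or $\B$ is tight, or (ii) $\B$ is e-restricted and
$\#\B\le\#\A$. Then the entailment holds iff all proper generic
derivations of $\A$-atoms are good.
\end{lemma}
\begin{proof}
One direction is trivial. For the other, let $\tau$ be a proper derivation
of $\A(\bar c)$ with yield $\gamma$. Going down from the root, replace at
each node the components that are not inherited through its head by fresh
ones in the same states. This gives a generic derivation $\tau^\circ$ of
$\A(\bar c)$ and a state-preserving map $h$ that sends $\tau^\circ$ to
$\tau$, fixes $\bar c$ and is injective on each bag. Since $\tau$ is
proper, so is $\tau^\circ$, and $h$ maps its yield $\gamma^\circ$
bijectively onto $\gamma$. Since every bag contains $\bar c$, no component
outside $\bar c$ is mapped into $\bar c$. By assumption, some goal has a
derivation $D$ with yield $\gamma^\circ$.

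In case (i), $\gamma^\circ$ is tight. As $h$ is injective on the items
$[c]$, it is injective on $\val(\gamma^\circ)\cup\bar c$. It therefore
agrees on this set with a renaming $g$, and $g(D)$ derives a goal with
yield $\gamma$.

In case (ii), extend $h$ to the remaining components of $D$, preserving
states and avoiding $\bar c$. All marked parameters in $D$ have values in
$\bar c$, so $h$ preserves the disequalities of $D$. It also preserves
equalities and state atoms, and it maps the items of $D$ to those of
$\gamma$. Hence $h(D)$ derives the goal with yield $\gamma$. \qed
\end{proof}

\subsection{Certificates}

Let $\Gamma$ be a set of rules for the right-hand side. We express the
existence of a $\Gamma$-derivation as a linear equation, which can be
checked piece by piece. Ranks serve to exclude cyclic solutions.

A \emph{ranked atom} is a ground atom paired with a rational number. A
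\emph{ranked instance} $\rho$ is an instance of a rule of $\Gamma$ whose
head and calls are ranked, the head strictly lower than each call. A
\emph{balance} is a finite integer combination of ranked atoms and items.
Its \emph{norm} is the sum of the absolute values of its coefficients. Put
\[\partial\rho=\mathrm{head}(\rho)-\mathrm{calls}(\rho)-\items(\rho)\]
where lists and multisets are read as sums. Extend $\partial$ additively
to multisets of ranked instances.

\begin{lemma}\label{lem:balance}
A ground atom $\beta$ has a $\Gamma$-derivation with yield $Y$ iff
$\partial R+Y=(\beta,r)$ for some rank $r$ and some finite multiset $R$ of
ranked instances.
\end{lemma}
\begin{proof}
Given a derivation, rank its atoms by depth. For the converse, let $G$ be
a multiset of ranked atoms with $\partial R+Y=G$. We show by induction on
$|R|$ that the atoms of $G$ have derivations with total yield $Y$. If $R$
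is empty, so are $Y$ and $G$. Otherwise take $\rho\in R$ whose head has
least rank. This head is not a call of any instance in $R$, so it occurs
in $G$. Comparing the coefficients of items shows that $Y$ contains
$\items(\rho)$. Apply the induction hypothesis to $R-\rho$,
$Y-\items(\rho)$ and $G-\mathrm{head}(\rho)+\mathrm{calls}(\rho)$, and put
$\rho$ on top of the derivations of its calls. \qed
\end{proof}

From now on, renamings also act on ranks, by increasing bijections of
$\mathbb{Q}$. The orbit of an object is described by its syntax, the
equalities and states of its components, and the order of its ranks. Fix
an integer $M$ and a set $\mathcal S$ of balances of norm at most $M$ that
is closed under renaming.

\begin{definition}
A \emph{certificate} for a generic decomposition $\tau$ assigns to each
node $u$ a multiset $R_u$ of at most $M$ ranked instances, so that for
every $u$,
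\[s_u:=\sum_{v\text{ in the subtree at }u}(\partial R_v+\items(v))\ \in\ \mathcal S.\]
Let $\alpha$ be the head of the root, $s$ the balance at the root, and $I$
the set $\inn$ of the root. The certificate is \emph{complete} if $s$ is a
ranked goal for $\alpha$. Its \emph{summaries} are the triples
$(\alpha,s,K)$ with
\[I\cap\val(s)\subseteq K\subseteq\val(s)\setminus\val(\alpha).\]
We write $\Sum(\tau)$ for the set of summaries of all certificates of all
renamed copies of $\tau$.
\end{definition}

The set $K$ reserves the components of $s$ that may be used inside $\tau$,
so that no other part of the decomposition introduces them. The set
$\Sum(\tau)$ is a union of orbits, and it tells whether $\tau$ has a
complete certificate.

\begin{lemma}\label{lem:compose}
Let $\tau$ be generic, with root label $\delta$ and subtrees
$\tau_1,\ldots,\tau_h$. Let $s\in\mathcal S$ and
$K\subseteq\val(s)\setminus\val(\alpha)$. Then $(\alpha,s,K)\in\Sum(\tau)$
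iff there are a renamed copy $\delta'$ of $\delta$ with head $\alpha$ and
calls $\alpha_1,\ldots,\alpha_h$, triples
$(\alpha_i,s_i,K_i)\in\Sum(\tau_i)$, and a multiset $R$ of at most $M$
ranked instances, such that:
\begin{enumerate}
\item $s=\items(\delta')+\partial R+s_1+\cdots+s_h$;
\item the sets $\bag(\delta'),K_1,\ldots,K_h$ are pairwise disjoint;
\item $(\nw(\delta')\cup K_1\cup\cdots\cup K_h)\cap\val(s)\subseteq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
``$\Rightarrow$'' Restrict the certificate to the subtrees and take each
$K_i$ as small as possible. Condition 2 follows from genericity, and
conditions 1 and 3 from the definitions.

``$\Leftarrow$'' Take copies $\tau'_i$ of $\tau_i$ with certificates that
have the given summaries. Rename the components of
$\inn(\tau'_i)\setminus\val(s_i)$ to fresh ones, different for different
$i$. This changes neither $\alpha_i$ nor $s_i$, and $\inn(\tau'_i)$ now
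consists of fresh components and elements of $K_i$. By condition 2, the
tree $\tau'$ with root $\delta'$ and subtrees $\tau'_i$ is generic.

The renamings from $\delta$ to $\delta'$ and from $\tau_i$ to $\tau'_i$
agree on the components of the $i$-th call. Their restrictions to
$\bag(\delta)$ and to the sets $\inn(\tau_i)$ have disjoint domains and
disjoint images, so they extend to one renaming from $\tau$ to $\tau'$.
Assigning $R$ to the root gives a certificate of $\tau'$. By conditions 1
and 3, it has the summary $(\alpha,s,K)$. \qed
\end{proof}

In both of our applications, labels and rules have size $\poly(n)$, and
membership in $\mathcal S$ is a simple syntactic test. Up to renaming, the
data in Lemma~\ref{lem:compose} are then described by $\poly(n,M)$ bits.
By enumerating them, we compute $\Sum(\tau)$ from $\delta$ and the sets
$\Sum(\tau_i)$ in time $2^{\poly(n,M)}$.

\begin{lemma}\label{lem:algo}
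Let $\Gamma=\defs(\B)$, and let $\mathcal S$ consist of all balances of
norm at most $M$ over the predicates of $\Gamma$ and the items of length
at most $n$. One can decide in time $2^{2^{\poly(n,M)}}$ whether every
proper generic derivation of an $\A$-atom has a complete certificate.
\end{lemma}
\begin{proof}
For a proper generic derivation $\tau$ with head $\alpha$, let
$\Base(\tau)$ be the set of orbits of the pairs $(\alpha,e)$, where $e$ is
an item of the yield with $\val(e)\subseteq\val(\alpha)$. The \emph{type}
of $\tau$ consists of the orbit of $\alpha$, $\Base(\tau)$ and
$\Sum(\tau)$. There are at most $2^{2^{\poly(n,M)}}$ types.

Take an instance $\delta$ and proper generic derivations $\tau_i$ whose
heads lie in the orbits of its calls. After renaming, they form a generic
derivation $\tau$ with root $\delta$, and every proper generic derivation
arises in this way. An item of $\tau_i$ that also occurs outside $\tau_i$
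has all its components in the head of $\tau_i$. The same holds for an item
of $\tau_i$ that contributes to $\Base(\tau)$. Hence $\delta$ and the sets
$\Base(\tau_i)$ determine whether $\tau$ is proper, and they determine
$\Base(\tau)$. Lemma~\ref{lem:compose} gives $\Sum(\tau)$.

We can thus compute all types of proper generic derivations as a least
fixpoint. Each round tries the exponentially many orbits of instances with
all tuples of at most $n$ known types. Finally, we check that each type
with an $\A$-atom as head has a summary whose balance is a ranked goal.
\qed
\end{proof}

\subsection{Anchored Right-Hand Sides}

By Lemma~\ref{lem:balance}, a proper derivation with a complete certificate
is good, whatever the rules of $\B$ are. For anchored $\B$, the converse
holds with $M$ polynomial in $n$.

\begin{lemma}\label{lem:congestion}
Let $\B$ be anchored and $M=5(n+1)^5$, with $\Gamma$ and $\mathcal S$ as in
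Lemma~\ref{lem:algo}. Every good proper generic derivation $\tau$ has a
complete certificate.
\end{lemma}
\begin{proof}
Let $D$ derive a goal with the same yield as $\tau$. The \emph{location}
of an item is the unique node of $\tau$ that carries it. After rearranging
$D$, we give each node $t$ of $D$ a nonempty connected set $\reg(t)$ of
nodes of $\tau$, its \emph{region}, such that:
\begin{enumerate}
\item[(R1)] $\reg(t)$ contains the locations of the items of $t$;
\item[(R2)] the regions of a parent and a child intersect;
\item[(R3)] each node of $\tau$ lies in at most $5(n+1)^4$ regions.
\end{enumerate}

\emph{Plain nodes.} Call a node of $D$ \emph{plain} if its rule is not a
loop. The region of the root is all of $\tau$. For any other plain node
$t$, the region consists of the locations of its interactions and of the
sets $T_c$, for the values $c$ of its owned variables. An item containing
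$c$ is located in $T_c$. So (R1) holds, and $\reg(t)$ is connected by
condition 1 of Definition~\ref{def:anchored}. If $t$ touches $c$, then
$\reg(t)$ meets $T_c$, so condition 2 gives (R2) between plain nodes.

The nodes whose head is a hub form \emph{chains}. A chain consists of zero
or more loop nodes followed by one plain node, all with the same head
$\pr{H}(c,\ldots)$. By condition 3, it hangs from the unique node of $D$
that carries $[c]$. Hence there are at most $n$ chains at $c$, and at most
$n+1$ plain nodes own $c$. A node $u$ of $\tau$ has at most $n$ items and
at most $n$ components in its bag. It therefore lies in the regions of at
most $1+n+n(n+1)=(n+1)^2$ plain nodes.

\emph{Loop nodes.} Consider a chain at $c$. The non-recursive children of
its loop nodes will be called \emph{side children}. They are plain, and
they touch $c$ by condition 2. For each side child $t$, choose a node
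$p(t)\in\reg(t)\cap T_c$.

Reorder the loop nodes of the chain so that those using the same rule form
a contiguous \emph{segment}. Within a segment, all side children derive
the same atom. Permute their subtrees so that the nodes $p(t)$ appear in a
fixed preorder of $\tau$. These changes preserve the goal, the yield and
the regions of plain nodes.

Let $t_1,\ldots,t_j$ be the side children of the chain in their new order.
Let $\pi_i$ be the path from $p(t_i)$ to $p(t_{i+1})$, with
$\pi_j=\{p(t_j)\}$. The region of a loop node is the union of the paths
$\pi_i$ of its side children. It is connected and contained in $T_c$, and
it meets the regions of its side children and of the next loop node. The
regions of the last node of the chain and of the node from which it hangs
contain $T_c$. Thus (R2) holds everywhere.

For (R3), we count the paths of all chains that contain $u$. At most
$(n+1)^2$ of them start at $u$, because side children are plain. Each of
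the others uses one of the at most $n+1$ edges at $u$. The nodes below an
edge form an interval of the preorder, so the edge lies on at most three
paths of a segment: two inside the segment and one that leaves it. There
are at most $n$ segments in a chain and $n$ chains at $c$, and only the at
most $n$ components $c\in\bag(u)$ matter. In total, $u$ lies in at most
$2(n+1)^2+3n^3(n+1)\le5(n+1)^4$ regions.

\emph{The certificate.} Rank $D$ by depth and assign the instance at each
node $t$ to some node of $\reg(t)$. Then $|R_u|\le M$ by (R3). In the sum
$s_u$, an item cancels against its occurrence in $D$, and a call cancels
against the head of the corresponding child, unless the edge above $u$
separates the two. In that case, by (R1), (R2) and connectedness, $u$ lies
in the region of a node of $D$ in whose instance the term occurs. The only
unpaired term is the goal, which is the head of a node whose region is all
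of $\tau$. An instance has at most $n+1$ terms, so $s_u$ has norm at most
$M$. At the root, only the goal remains. \qed
\end{proof}

\subsection{Bounded Arity}

In this subsection $\B$ is progressing and connected, and all arities
after normalization are at most a constant $\kappa\ge1$. We aim at
certificates with only polynomially many orbits of summaries.

Given a set of items and a set $S$ of components, consider the least
equivalence that relates two items sharing a component outside $S$. Its
classes are the \emph{bridges relative to $S$}.

Let $D$ be a proper derivation made of progressing and connected rules. We
identify each node of $D$ with the value of its variable $x_1$. We write
$D_t$ for the subtree at $t$ and $V_t$ for its set of nodes.

\begin{lemma}\label{lem:structure}
For every node $t$ of $D$:
\begin{enumerate}
\item[(a)] The variables at $t$ have pairwise distinct values, all in
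$V_t$. Each variable other than $x_1$ occurs in exactly one predicate
atom, that of the child $t'$ such that $V_{t'}$ contains its value.
\item[(b)] If an item outside $D_t$ contains $d\in V_t$, then $d$ is an
argument of the head of $t$.
\item[(c)] If $V_t\cap S=\emptyset$, the items of $D_t$ lie in one bridge
relative to $S$.
\end{enumerate}
Moreover, the yield of $D$ is tight and has at most $n|S|+1$ bridges
relative to any set $S$.
\end{lemma}
\begin{proof}
(a) We show by induction that the arguments of the head of $t$, counted
with multiplicity, occur among the items $[c]$ of $D_t$. By the induction
hypothesis, this holds for $t$ together with the arguments of all its
calls. By progress, these include the values of all variables, and in
particular of the parameters. They are pairwise distinct because $D$ is
proper. This proves (a), and tightness follows.

(b) By (a), the item belongs to a proper ancestor of $t$, and $d$ is
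passed as an argument along the path from that ancestor to $t$.

(c) The items of a node all contain that node. By connectivity, each
non-root node also occurs in an interaction of its parent.

Finally, at most $n|S|$ bridges contain an item of a node in $S$. Any
other bridge contains an item of some node $t\notin S$, hence all items of
$t$ and, unless $t$ is the root, an item of its parent. By repetition it
contains the items of the root. So there is at most one such bridge. \qed
\end{proof}

By (a), each equality or disequality has a fixed truth value in proper
derivations. We delete the rules of $\defs(\B)$ that contain a false one
and erase the true ones. As (a) also applies to the resulting set $\Gamma$
of rules, the models are unchanged.

\paragraph{Splitting the rules.}
For $r\in\Gamma$, let $\At(r)$ be the set of occurrences of component,
interaction and predicate atoms in its body. Let $Z$ be a set of variables
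and $E\subseteq\At(r)$ a set of predicate atoms. The \emph{$(Z,E)$-classes}
are the classes of the least equivalence on $\At(r)\setminus E$ that
relates two atoms sharing a variable outside $Z$. A nonempty set
$X\subseteq\At(r)$ is \emph{simple} if, for some $Z$ and $E$ of size at
most $\kappa$, the set $X\setminus E$ is a union of at most
$\kappa^2+\kappa$ such classes. There are $n^{O(1)}$ simple sets.

The \emph{border} $\bd(X)$ consists of the variables of $X$ that are
parameters or occur in $\At(r)\setminus X$. If $X$ is simple, each border
variable is a parameter, lies in $Z$ or occurs in $E$. Hence
$|\bd(X)|\le\kappa^2+2\kappa$.

For each simple $X$, introduce a predicate atom $\pr{P}_{r,X}(\bd(X))$. We
define a set of rules $\Gamma^\circ$. A head is either one of these atoms,
or the head of $r$, in which case we put $X=\At(r)$. There is one rule for
each partition of $X$ into single atoms and simple sets $X_1,\ldots,X_j$.
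Its body consists of the single atoms, the atoms
$\pr{P}_{r,X_i}(\bd(X_i))$, and the state atoms of $r$ on the variables of
these atoms. Variables not in the head are quantified. The set
$\Gamma^\circ$ can be built in time $2^{\poly(n)}$.

Each original ground atom has the same yields under $\Gamma$ and
$\Gamma^\circ$. Indeed, the partitions into single atoms give back
$\Gamma$. Conversely, a variable that one part shares with another part or
with the head is in the border of that part. So the valuations used while
splitting $\At(r)$ combine into a single instance of $r$.

\paragraph{Splitting the left-hand side.}
Let $\tau$ be a proper generic derivation. The \emph{bridges at} a node $u$
are the bridges, relative to $\adh(u)$, of the yield of the subtree at $u$.
They are also bridges of the whole yield relative to $\adh(u)$. Each of
them is a union of items of $u$ and of bridges at children of $u$.

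The \emph{bridge decomposition} $\widehat\tau$ has a node $(u,H)$ for each
bridge $H$ at $u$. Its bag is $\bag(u)\cap\val(H)$. Its head is a dummy
predicate applied to those arguments of the head of $u$ that occur in $H$.
Its items are those of $u$ in $H$. Its children are the nodes $(v,H')$
with $v$ a child of $u$ and $H'\subseteq H$. We add a root above the
bridges at the root of $\tau$. It has the same head as $\tau$, no items,
and the components of that head as its bag. A component of $\nw(u)$ occurs
in at most one bridge at $u$, so $\widehat\tau$ is generic. It has the same
yield as $\tau$.

We now take certificates over $\Gamma^\circ$, with $M=n+2\kappa+1$. The set
$\mathcal S$ consists of the balances of norm at most $2\kappa+1$ that
contain no items. There are only $n^{O(1)}$ orbits of summaries.

\begin{lemma}\label{lem:small}
If $\tau$ is a good proper generic derivation, then $\widehat\tau$ has a
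complete certificate.
\end{lemma}
\begin{proof}
Let $D$ be a $\Gamma$-derivation of a goal with the same yield. The sets
$T_c$ and the nodes $\tp(c)$ refer to $\widehat\tau$. For a node $c$ of $D$
with rule $r$, we identify $\At(r)$ with the items and calls of $c$. We
write $\beta_t$ for the call to a child $t$.

We locate each of these atoms in $T_c$. An item is located at the node of
$\widehat\tau$ that carries it. For a child $t$, some interaction contains
both $c$ and $t$, so $T_c$ meets $T_t$. Hence $\tp(c)$ and $\tp(t)$ are
comparable and the lower of the two lies in $T_c\cap T_t$. We locate
$\beta_t$ there. For $u\in T_c$, let $X_c(u)$ be the set of atoms of $c$
located in the subtree at $u$. In particular, $X_c(\tp(c))=\At(r)$.

\emph{We claim that $X=X_c(u)$ is empty or simple when $u\ne\tp(c)$.} Let
$H$ be the yield of the subtree at $u$, let $S=\adh(u)$, and let
$I=\inn(u)=\val(H)\setminus S$. Then $c\in S$, and $H$ is a bridge of the
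whole yield relative to $S$. An item of $c$ is in $X$ iff it is in $H$, and
$\beta_t\in X$ iff $t\in I$.

Let $Z$ be the set of variables whose value is in $S$, and let $E$ be the
set of calls $\beta_t$ with $V_t\cap S\ne\emptyset$. Both have size at most
$\kappa$, by Lemma~\ref{lem:structure}(a) and because the sets $V_t$ are
disjoint. Let $\beta_t\notin E$. By Lemma~\ref{lem:structure}(c), if
$\beta_t\in X$ then the items of $D_t$ lie in $H$ and $V_t\subseteq I$, and
otherwise $V_t\cap I=\emptyset$. Thus an atom outside $E$ that contains a
variable $y\notin Z$ belongs to $X$ iff the value of $y$ is in $I$. It
follows that $X\setminus E$ is a union of $(Z,E)$-classes.

For such a class $F$, let $H_F\subseteq H$ consist of the items in $F$ and
the items of $D_t$ for all $\beta_t\in F$. These sets are nonempty and
pairwise disjoint, so if $H_F=H$ there is only one class. Otherwise, as $H$
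is a bridge, some item $e\in H\setminus H_F$ shares a component
$d\notin S$ with $H_F$. We have $d\in V_t$ for a child $t$ of $c$. We apply
Lemma~\ref{lem:structure} in two cases.
\begin{itemize}
\item Suppose that $\beta_t\notin F$. Then $d$ occurs in an interaction of
$F$, as the value of a variable $y\notin Z$. By (a), $y$ occurs in
$\beta_t$. Since $\beta_t\notin F$, this forces $\beta_t\in E$.
\item Suppose that $\beta_t\in F$. Then $e$ is outside $D_t$, so by (b),
$d$ is the value of a variable $y\notin Z$ of $\beta_t$. If $e$ were an
item of $c$, it would be in $F$. By (a), it is not below another child of
$c$. So $e$ is outside $D_c$, and $y$ is a parameter by (b).
\end{itemize}
In both cases $F$ has a variable outside $Z$ that occurs in $E$ or is a
parameter. There are at most $\kappa^2+\kappa$ such variables, and each
occurs in at most one class. This proves the claim.

For each $c$ and each $u\in T_c$ with $X_c(u)\ne\emptyset$, put an instance
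of $\Gamma^\circ$ in $R_u$, using the valuation at $c$. It splits $X_c(u)$
into the atoms located at $u$ and the nonempty sets $X_c(v)$, for the
children $v\in T_c$ of $u$. Its head is that of $c$ if $u=\tp(c)$, and the
$\pr{P}_{r,X_c(u)}$-atom otherwise. Together these instances form a
derivation of the goal, which we rank by depth.

We have $|R_u|\le|\bag(u)|\le n$, and each item cancels at its own node.
Besides the goal, $s_u$ contains at most one $\pr{P}$-atom for each
$c\in\adh(u)$. It contains a call $\beta_t$ only if $t\in\adh(u)$, because
the path from the location of $\beta_t$ to $\tp(t)$ stays in $T_t$. Hence
$s_u\in\mathcal S$, and at the root only the goal remains. \qed
\end{proof}

\begin{lemma}\label{lem:exp}
For progressing and connected $\B$ and each fixed $k$,
$\pr{Entl}^{(k,\infty)}$ is in \EXP.
\end{lemma}
\begin{proof}
Since $\B$ is tight, Lemma~\ref{lem:generic} applies. Call a proper generic
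derivation $\tau$ \emph{crowded} if some node has more than $\kappa n+1$
bridges. By Lemmas~\ref{lem:balance}, \ref{lem:structure}
and~\ref{lem:small}, a proper generic derivation $\tau$ of an $\A$-atom is
good iff it is not crowded and $\widehat\tau$ has a complete certificate.

We run the fixpoint computation of Lemma~\ref{lem:algo} with different
types. The type of $\tau$ still records the orbit of its head and
$\Base(\tau)$, which now has constant size. If $\tau$ is crowded, the type
records only this fact in addition. Otherwise it records a multiset with
one pair for each bridge $H$ at the root $u$. The pair consists of the
positions of the head whose values occur in $H$, and the set $\Sum$ of the
subtree of $\widehat\tau$ at $(u,H)$. There are $2^{\poly(n)}$ possible
pairs, and hence $2^{\poly(n)}$ types.

The bridges at $u$ arise by merging those items of $u$ and bridges at its
children that share components of $\nw(u)$. The instance at $u$ and the
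recorded positions determine these merges. They therefore determine
whether $\tau$ is crowded and, if it is not, the labels of the nodes
$(u,H)$, which have polynomial size. Lemma~\ref{lem:compose} gives the
sets $\Sum$ of these nodes in time $2^{\poly(n)}$. One more application
gives $\Sum(\widehat\tau)$. A rule has at most $n$ calls, so the whole
computation takes time $2^{\poly(n)}$. \qed
\end{proof}

\subsection{Lower Bounds}

The \EEXP-hardness of entailment for unbounded arity is stated in
\cite{BBI}, by a reduction from \SL. We give a direct proof, because
progress in \CL\ is the more demanding condition: by
Lemma~\ref{lem:structure}(a), two calls can never share an argument.

Assume that there are at least three ports, and hence nine kinds of
interactions of length two. We use them as labelled edges
$x\xrightarrow{a}y$.

\begin{lemma}\label{lem:hard}
$\pr{Entl}^{(1,2)}$ is \EXP-hard and $\pr{Entl}^{(\infty,2)}$ is
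\EEXP-hard. This holds even if all rules are progressing and connected,
there are no pure atoms, and all models have degree at most four.
\end{lemma}
\begin{proof}
We use rules of five forms, where $b\in\{0,1\}$ and $\sigma$ is a
permutation. We call the parameters after the first \emph{registers}.
\[\begin{array}{lrcl}
\text{step:}&\pr{P}(x,\bar z)&\leftarrow&\exists y\,.\,[x]*x\xrightarrow{b}y*\pr{P}'(y,\sigma\bar z)\\
\text{pin:}&\pr{P}(x,\bar z)&\leftarrow&\exists y\,\exists z\,.\,[x]*x\xrightarrow{0}y*x\xrightarrow{\mathrm{pin}}z*\pr{P}'(y,\bar z,z)\\
\text{land:}&\pr{P}(x,z,\bar z)&\leftarrow&[x]*x\xrightarrow{\mathrm{land}}z*\pr{P}'(z,\bar z)\\
\text{fork:}&\pr{P}(x,\bar z',\bar z'')&\leftarrow&\exists y'\exists y''.\,[x]*x\xrightarrow{L}y'*x\xrightarrow{R}y''*\pr{P}'(y',\bar z')*\pr{P}''(y'',\bar z'')\\
\text{stop:}&\pr{P}(x)&\leftarrow&[x]
\end{array}\]
They are progressing and connected, and their models have degree at most
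four. Without registers, the step, fork and stop rules are exactly the
tree automata over two unary symbols, one binary symbol and one constant.
Inclusion of tree automata is \EXP-hard \cite{Seidl}. Any ranked alphabet
can be encoded in this one, by spelling symbols in binary and iterating
forks. This proves the first statement.

For the second, we reduce from the complement of the tree problem. The
unary predicate $\A$ generates trees of \emph{blocks}. A block is a path
with the following parts.
\begin{enumerate}
\item If it is an inner block, $4m$ pins. They load $2m$ registers for
each of its two children.
\item A nonempty sequence of \emph{cells}. Each cell consists of $m+3$
steps, which spell an $m$-bit address and three bits $a,a',a''$.
\item Unless it is the root block, $2m$ lands. They use up the registers
received from the parent block.
\item A stop if it is a leaf block, and otherwise a fork that passes to
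each child its $2m$ registers.
\end{enumerate}
The predicate names act as a finite control of polynomial size. Besides
enforcing this format, the control checks that $\pr{Move}$ accepts the
triples of each inner block, that $\pr{Fin}$ accepts the bits $a$ of each
leaf block, and that $\pr{Init}$ accepts the bits $a$ of the root block.
The rules of $\A$ never permute registers. Such a tree encodes a solution
unless it contains one of the following errors.
\begin{enumerate}
\item[(E1)] The addresses of some block are not $0,1,\ldots,2^m-1$, in
this order.
\item[(E2)] The bit $a'$ (resp.\ $a''$) of some cell differs from the bit
$a$ of a cell with the same address in the left (resp.\ right) child block.
\end{enumerate}
Conversely, every solution is encoded by a tree without errors.

The unary predicate $\B$ follows the same format, but its control also
guesses one error and verifies it. For (E1), it finds a wrong first or
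last address, an address $2^m-1$ before the last cell, or a bit that
differs from the corresponding bit of the previous address plus one. This
needs polynomially many control states.

For (E2), it guesses a block, a side, a cell of the block and a cell of
the child on that side. It checks that the two relevant bits differ. To
compare the addresses, it views the $2m$ registers of that child as $m$
pairs. In each of the two cells, it exchanges the $i$-th pair whenever the
$i$-th address bit is $1$.

In a model of $\A$, each edge can only be consumed by the rule at its
source. So a derivation of $\B$ follows the same tree, and its pins load
the same pairwise distinct components. The lands of the chosen child
succeed iff these components are back in their original order, that is,
iff the two addresses are equal. Thus a model of $\A$ satisfies $\B$ iff
it contains an error. The entailment holds iff there is no solution, and
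Lemma~\ref{lem:tree} applies. \qed
\end{proof}

Anchored rules can compare addresses without using a large arity.

\begin{lemma}\label{lem:hard2}
$\pr{Entl}^{(4,2)}$ is \EEXP-hard for tight $\A$ and anchored $\B$, without
pure atoms.
\end{lemma}
\begin{proof}
We modify the previous reduction, dropping the registers and the lands. An
inner block now begins with two pins, which lead to new present components
$g'$ and $g''$. The predicates of a block keep these as parameters. They
also keep a component $g$, which is the $g'$ of the parent block for a
left child and its $g''$ for a right child. The arity is at most four.

A \emph{signal} of length $j\ge2$ is a path of $j$ edges through new
present components. Three new labels mark its first, middle and last
edges. A signal can be described from either end by anchored rules of
arity at most two, each of which owns one inner component. When it is
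described from the receiving end, the sender is existentially quantified.
Because of the labels, either description consumes a whole signal.

In $\A$, the step that spells the $i$-th bit $b$ of an address
($1\le i\le m$) also sends signals of length $2i+b$ to $g'$ and $g''$, and
one of length $2i+1-b$ to $g$, whenever these components exist. The rules
of $\B$ do the same, except when verifying (E2). There, the two chosen
cells omit their signals to the component shared by the two blocks. That
component is instead described by a rule that owns it and receives one
signal of each length $2,\ldots,2m+1$. Every item must be consumed exactly
once, so these must be the omitted signals. If the addresses are
$b_1\ldots b_m$ and $b'_1\ldots b'_m$, the omitted lengths are $2i+b_i$ and
$2i+1-b'_i$. They cover $2,\ldots,2m+1$ iff the addresses are equal.

Each rule of $\B$ owns $x_1$, all its interaction atoms contain $x_1$, and
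it touches the first argument of each call. So $\B$ is anchored. We
conclude as in Lemma~\ref{lem:hard}. \qed
\end{proof}

We can now state the main results. In both, the lower bounds assume at
least three ports.

\begin{theorem}\label{thm:main}
Let $\A$ be arbitrary and let $\B$ be progressing and connected. For all
$k\ge1$ and $\ell\ge2$:
\begin{enumerate}
\item $\pr{Entl}^{(k,\ell)}$ and $\pr{Entl}^{(k,\infty)}$ are \EXP-complete;
\item $\pr{Entl}^{(\infty,\ell)}$ and $\pr{Entl}$ are \EEXP-complete.
\end{enumerate}
The lower bounds already hold for progressing, connected and e-restricted
SIDs whose models have bounded degree.
\end{theorem}
\begin{proof}
The lower bounds are Lemma~\ref{lem:hard}, and the \EXP\ upper bound is
Lemma~\ref{lem:exp}. The predicate $\B$ is anchored, and it is tight by
Lemma~\ref{lem:structure}. So the \EEXP\ upper bound is a special case of
the next theorem. \qed
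\end{proof}

\begin{theorem}\label{thm:anchored}
Let $\B$ be anchored. Assume that $\A$ or $\B$ is tight, or that $\B$ is
e-restricted and $\#\B\le\#\A$. Then $\pr{Entl}$ is \EEXP-complete, and it
is already \EEXP-hard for $k=4$ and $\ell=2$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:generic}, \ref{lem:balance} and~\ref{lem:congestion},
the entailment holds iff every proper generic derivation of an $\A$-atom
has a complete certificate with $M=5(n+1)^5$. Lemma~\ref{lem:algo} decides
this in time $2^{2^{\poly(n)}}$. The lower bound is Lemma~\ref{lem:hard2}.
\qed
\end{proof}

\section{Conclusions and Future Work}

We have determined the complexity of all four decision problems of
\cite{BBI}, in each of the cases considered there. For entailment, the
degree of the models plays no role, and only the right-hand side needs to
be restricted. Connectivity cannot simply be dropped on that side, since
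entailment is then undecidable \cite{BBI}.

We have not treated anchored entailments in which both sides allow
dangling interactions and the right-hand side has unrestricted
disequalities. Another direction is practical. A complete certificate
proves that a derivation is good for any right-hand side and any $M$.
Under the hypotheses of Lemma~\ref{lem:generic}, small values of $M$
therefore give a sound test for entailment, whose effectiveness on
verification conditions remains to be evaluated.

\begin{thebibliography}{99}
\bibitem{ABIK} E.~Ahrens, M.~Bozga, R.~Iosif, J.-P.~Katoen. Reasoning about
distributed reconfigurable systems. \emph{Proc. ACM Program. Lang.}
6(OOPSLA2), 2022.
\bibitem{BKL} M.~Boja\'nczyk, B.~Klin, S.~Lasota. Automata theory in nominal
sets. \emph{Log. Methods Comput. Sci.} 10(3), 2014.
\bibitem{BBI} M.~Bozga, L.~Bueri, R.~Iosif. Decision problems in a logic for
reasoning about reconfigurable distributed systems. IJCAR 2022. Long
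version: arXiv:2202.09637.
\bibitem{BBIZ} M.~Bozga, L.~Bueri, R.~Iosif, F.~Zuleger. Effective
MSO-definability for tree-width bounded models of an inductive separation
logic of relations. arXiv:2402.16150, 2024.
\bibitem{BIZ25} M.~Bozga, R.~Iosif, F.~Zuleger. Regular grammars for sets of
graphs of tree-width 2. LICS 2025. arXiv:2408.01226.
\bibitem{BIZ26} M.~Bozga, R.~Iosif, F.~Zuleger. Regular grammars as effective
representations of recognizable sets of series-parallel graphs.
arXiv:2604.24151, 2026.
\bibitem{BFPG} J.~Brotherston, C.~Fuhs, J.~A.~Navarro P\'erez,
N.~Gorogiannis. A decision procedure for satisfiability in separation logic
with inductive predicates. CSL-LICS 2014.
\bibitem{CKS} A.~K.~Chandra, D.~Kozen, L.~J.~Stockmeyer. Alternation.
\emph{J. ACM} 28(1), 1981.
\bibitem{CIZ} M.~Chimes, R.~Iosif, F.~Zuleger. Tree-verifiable graph
grammars. LPAR 2024. arXiv:2402.17015.
\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs V:
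On closing the gap between definability and recognizability. \emph{Theor.
Comput. Sci.} 80(2), 1991.
\bibitem{EIPhard} M.~Echenim, R.~Iosif, N.~Peltier. Entailment checking in
separation logic with inductive definitions is 2-EXPTIME hard. LPAR 2020.
arXiv:2004.07578.
\bibitem{EIPcsl} M.~Echenim, R.~Iosif, N.~Peltier. Decidable entailments in
separation logic with inductive definitions: Beyond establishment. CSL 2021.
\bibitem{EIPcade} M.~Echenim, R.~Iosif, N.~Peltier. Unifying decidable
entailments in separation logic with inductive definitions. CADE 2021.
arXiv:2012.14361.
\bibitem{IRS} R.~Iosif, A.~Rogalewicz, J.~\v{S}im\'a\v{c}ek. The tree width of
separation logic with recursive definitions. CADE 2013.
\bibitem{Lautemann} C.~Lautemann. The complexity of graph languages generated
by hyperedge replacement. \emph{Acta Informatica} 27, 1990.
\bibitem{MPZ} C.~Matheja, J.~Pagel, F.~Zuleger. A decision procedure for
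guarded separation logic. \emph{ACM Trans. Comput. Log.} 24(1), 2023.
\bibitem{Reynolds} J.~C.~Reynolds. Separation logic: A logic for shared
mutable data structures. LICS 2002.
\bibitem{Seidl} H.~Seidl. Deciding equivalence of finite tree automata.
\emph{SIAM J. Comput.} 19(3), 1990.
\end{thebibliography}

\end{document}
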